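# Quantifier elimination for all perfect metric valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Yaacov proved quantifier elimination in continuous logic for algebraically closed and for real closed metric valued fields. We extend this to every perfect metric valued field, in particular to every one of characteristic zero. The continuous type of a tuple is exactly its quantifier-free type together with its classical type in the pure field. For densely valued fields, perfect or not, we show that quantifier elimination in the original language, stability and simplicity are each equivalent to algebraic closedness. Such a field is NIP in continuous logic exactly when it is NIP as a pure field.

## 1. Introduction

A *metric valued field* is a field $K$ that is complete for a non-trivial non-archimedean absolute value. It is *dense* if $|K^\times|$ is dense in $\mathbb R_{>0}$, and *discrete* otherwise. Following [BY], we view $\mathbf PK=K\cup\{\infty\}$ as a metric structure. Its language $\mathcal L$ has the constant $\infty$ and the predicates
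$$\|P(x)\|=\frac{|P(x)|}{\prod_j\max(1,|x_j|)^{\deg_{X_j}P}}\qquad(P\in\mathbb Z[X_1,\dots,X_n]),$$
extended to $\infty$ by continuity. The metric is $d(x,y)=\|x-y\|$.

For $a\in K^n$, write $\operatorname{tp}(a)$ for its continuous type and $\operatorname{tp}_{\rm fld}(a)$ for its classical type in the pure field $K$. The quantifier-free type $\operatorname{qftp}(a)$ amounts to the function $P\mapsto|P(a)|$.

### Previous results

- Ben Yaacov [BY] proved that the theory ACMVF of algebraically closed metric valued fields eliminates quantifiers and is stable. He also sketched a discretely valued variant. He proved that the real closed theory RCMVF is NIP and eliminates quantifiers after adding the definable predicates $\inf_y\|P(x)-y^2\|$.
- Rideau-Kikuchi, Scanlon and Simon [RSS] proved the algebraically closed case in a different language. Anderson and Ben Yaacov [AB] proved that RCMVF is distal.
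- The most general result I know is due to Hils and Ludwig [HL]. They classified the complete theories of dense fields of residue characteristic $0$. They deduced that, for such fields, $\mathbf PK\equiv\mathbf PL$ if and only if $K\equiv L$ as fields.

### New results

The *kind* of $K$ consists of the restriction of $|\cdot|$ to $\mathbb Z$ and the closure of $|K^\times|$ in $\mathbb R_{>0}$. The perfect metric valued fields of a given kind $\chi$ are the models of an $\mathcal L$-theory $T_\chi$. Indeed, the kind is given by the values of the sentences $\|m\|$ and $\inf_x|\,\|x\|-r\,|$. In characteristic $p$ the subfield $K^p$ is closed, so perfection is expressed by $\sup_x\inf_y\|x-y^p\|=0$.

Let $X(K)\subseteq(\mathbf PK)^n$ be defined by a classical formula of the pure field. Using the maximum metric, put $D_X(a)=d(a,X(K))$, with $d(a,\emptyset)=1$.

**Theorem A.** *Fix a kind $\chi$.*

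1. *Let $K,L\models T_\chi$, $a\in K^n$ and $b\in L^n$. Then*
$$\operatorname{tp}(a)=\operatorname{tp}(b)\iff\operatorname{qftp}(a)=\operatorname{qftp}(b)\ \text{ and }\ \operatorname{tp}_{\rm fld}(a)=\operatorname{tp}_{\rm fld}(b).$$
2. *If $X$ is defined without parameters, then $D_X$ is an $\mathcal L$-definable predicate, uniformly in the models of $T_\chi$. If $X$ is defined with parameters, then $D_X$ is definable over those parameters.*
3. *$T_\chi$ eliminates quantifiers in its definitional expansion by the parameter-free predicates $D_X$.*

In mixed characteristic there is no hypothesis on ramification, defect or the residue field.

**Corollary.** *Let $K,L$ be perfect metric valued fields of the same kind.*

1. *$\mathbf PK\equiv\mathbf PL$ if and only if $K\equiv L$ as fields. If $K$ is a valued subfield of $L$, then $\mathbf PK\preceq\mathbf PL$ if and only if $K\preceq L$ as fields.*
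2. *If the pure field $K$ has a model complete theory, so does $\mathbf PK$.*
3. *Suppose that the pure field $K$ eliminates quantifiers with predicates for the $m$-th powers, $m\in S$. Then $\mathbf PK$ eliminates quantifiers with the predicates $\inf_y\|P(x)-y^m\|$, $m\in S$.*

All three follow directly from Theorem A(1). For (3), note that the $m$-th powers form a closed set, so the predicate vanishes at $a\in K^n$ exactly when $P(a)$ is an $m$-th power.

The cases $S=\emptyset$ and $S=\{2\}$ of (3) contain the two elimination theorems of [BY]. Part (3) also covers metric valued fields that are $p$-adically closed as fields, such as $\mathbb Q_p((t^{\mathbb Q}))$ with the $t$-adic absolute value. Part (1) extends the Hils–Ludwig equivalence to mixed and positive characteristic.

The next two theorems do not assume perfection.

**Theorem B.** *For a dense metric valued field $K$, the following are equivalent:*

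1. *$K$ is algebraically closed;*
2. *$\operatorname{Th}(\mathbf PK)$ eliminates quantifiers in $\mathcal L$;*
3. *$\operatorname{Th}(\mathbf PK)$ is stable;*
4. *$\operatorname{Th}(\mathbf PK)$ is simple.*

**Theorem C.** *For a dense metric valued field $K$, the theory $\operatorname{Th}(\mathbf PK)$ is NIP if and only if the pure field $K$ is NIP.*

Density is needed in both. The projective line over $\mathbb F_p((t))$ is compact, hence stable, although the field has the independence property.

For imperfect fields I prove a weaker form of Theorem A(3), namely Proposition 5.2. I do not know whether A(1) and A(2) hold for them. Section 8 answers a question of [BY] about definable sets. The algebraically closed case of quantifier elimination is quoted from [BY], not reproved.

## 2. Quoted results

For continuous logic see [BBHU]. A theory eliminates quantifiers exactly when quantifier-free types determine types. Definable predicates are the continuous functions on type spaces.

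All ultrafilters are countably incomplete, so ultraproducts in countable languages are $\aleph_1$-saturated. An ultrapower of an ultrapower is an ultrapower. We use the Keisler–Shelah theorem in both logics: elementarily equivalent structures have isomorphic ultrapowers.

Krull valuations are written additively. A valuation $v$ on $F$ has ring $\mathcal O_v$, maximal ideal $\mathfrak m_v$, value group $vF$ and residue field $Fv$. A composite valuation is henselian (respectively, henselian and defectless) if and only if both its components are. Spherically complete fields are henselian and defectless.

A henselian valued field is *tame* if it is defectless, its residue field is perfect, and its value group is $p$-divisible when the residue characteristic is $p>0$. Tameness is a first-order property, and tame fields are perfect. All henselian fields of residue characteristic $0$ are tame.

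**Fact 1** (Ax–Kochen, Ershov; Kuhlmann [Ku, Theorems 1.4 and 7.1]).

- (a) An extension of tame fields is elementary if the extensions of value groups and of residue fields are elementary.
- (b) Suppose two tame fields have non-trivial divisible value groups, and a common trivially valued subfield $C$ maps onto both residue fields. Then they are elementarily equivalent over $C$ as valued fields.

Extensions of non-trivial divisible ordered abelian groups are elementary. So are extensions of $\mathbb Z$-groups with the same least positive element. The quotient of a $\mathbb Z$-group by a non-zero convex subgroup is divisible.

**Fact 2** (F. K. Schmidt; see [EP, §4.4]). If two henselian valuation rings of a field are incomparable, then the valuation ring they generate has separably closed residue field.

**Fact 3.** Let $k$ be an infinite field of characteristic $p$.

- (a) If $k$ has an Artin–Schreier extension, then the formula $\exists z\ x=y(z^p-z)$ has the independence property in $k$ ([KSW]; this explicit form is in [Bo]).
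- (b) If $k$ is NIP, it has no finite separable extension of degree divisible by $p$ [KSW, Corollary 4.4].

**Fact 4** (Delon, Bélair; Jahnke–Simon [JS, Theorem 3.3]). A tame field with divisible value group and infinite NIP residue field is NIP.

Such a field is algebraically maximal and Kaplansky by Fact 3(b), so the cited theorem applies.

**Lemma 2.1.** *Let $(F,v)$ be perfect and henselian, with $\operatorname{char}F=\operatorname{char}Fv$. Every subfield of $\mathcal O_v$ lies in a subfield of $\mathcal O_v$ that maps isomorphically onto $Fv$.*

We call such a subfield a *section*.

*Proof.* Take a maximal subfield of $\mathcal O_v$ containing the given one. It is perfect by maximality. A residue that is transcendental over it could be lifted arbitrarily and adjoined. An algebraic residue is separable, so it could be lifted by Hensel's lemma and adjoined. ∎

## 3. Sections of ultraproducts are elementary

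Let $K_i$ $(i\in I)$ be metric valued fields of the same kind, and let $F=\prod K_i/\mathcal U$ be their classical ultraproduct. For $x\in F$ put $|x|_*=\lim_{\mathcal U}|x_i|\in[0,\infty]$. As in [HL] and [JK], consider the henselian valuation rings
$$\mathcal O_v=\prod\mathcal O_{K_i}/\mathcal U\ \subseteq\ \mathcal O_w=\{|x|_*\le1\}\ \subseteq\ \mathcal O_u=\{|x|_*<\infty\}.$$
Here $\mathfrak m_w=\{|x|_*<1\}$ and $\mathfrak m_u=\{|x|_*=0\}$.

The field $M=Fu$ carries the absolute value $|\cdot|_*$, and $\mathbf PM$ is the metric ultraproduct of the $\mathbf PK_i$. Let $\pi:F\cup\{\infty\}\to\mathbf PM$ be the place of $u$. We record three immediate facts.

- $M$ is spherically complete, by saturation. Its residue field is $Fw$.
- Every valuation ring properly containing $\mathcal O_w$ contains $\mathcal O_u$, because $M$ has rank one.
- In the dense case, $wF$ is divisible and $|M^\times|=\mathbb R_{>0}$. In the discrete case $w=v$, and $wF$ is a $\mathbb Z$-group.

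If the $K_i$ are perfect, Lemma 2.1 applies to $(F,u)$. Indeed $\operatorname{char}F=\operatorname{char}M$, since the kind is fixed.

**Lemma 3.1.** *Assume that the $K_i$ are perfect, and let $E\subseteq\mathcal O_u$ be any section.*

- (a) *$E\preceq F$ as fields.*
- (b) *If $X$ is field-definable over $E$ and $x\in X(F)$, then $\pi(x)$ lies in the closure of $\pi(X(E))$.*

*Proof.* The map $\pi$ identifies $(E,w)$ with the valued field $M$. In particular $Ew=Fw$.

Inversion is a definable isometry commuting with $\pi$. So for (b) we may assume $x\in\mathcal O_u^n$. Let $e\in E^n$ satisfy $x-e\in\mathfrak m_u^n$.

*Equal characteristic.* We claim that $(E,w)$ and $(F,w)$ are tame. This is clear in characteristic $0$. In characteristic $p$ both fields are perfect and $E$ is spherically complete. It remains to see that $(F,w)$ is defectless. For ultrapowers this is due to Jahnke and Kartas [JK]. We give the usual almost purity argument.

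Let $F'/F$ have degree $m$. Then $F'=\prod K_i'/\mathcal U$ with $[K'_i:K_i]=m$. Choose a basis of $K_i'/K_i$ consisting of integral elements, with discriminant $\delta_i\ne0$. Frobenius is an automorphism of the pair $(K_i',K_i)$. Hence the $p^r$-th roots of the basis form a basis, with discriminant $\delta_i^{1/p^r}$.

Letting $r$ depend on $i$, we obtain a basis $b_1,\dots,b_m$ of $F'/F$, integral over $\mathcal O_w$, whose discriminant is a $w$-unit. Suppose that $c_j\in\mathcal O_w$ and that $\sum c_jb_j$ has positive value. Then $\sum_jc_j\operatorname{Tr}(b_jb_l)\in\mathfrak m_w$ for every $l$, so every $c_j$ lies in $\mathfrak m_w$. The residue degree is therefore $m$, which proves the claim.

Fact 1(a) now gives $(E,w)\preceq(F,w)$, and hence (a). For each $\varepsilon\in E^\times$, the point $x$ shows that $X(F)$ meets $e+\varepsilon\mathcal O_w^n$. So $X(E)$ meets it too, which gives (b).

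*Mixed characteristic $(0,p)$.* We use the coarsening method of Ax and Kochen. Since $\mathfrak m_u\subseteq p^m\mathcal O_w$, the fields $E$ and $F$ have the same rings $\mathcal O_w/p^m$ for all $m$. Let $(F',E',w)$ be an ultrapower of $(F,E,w)$. Let $u'$ be the valuation with ring $\mathcal O_w[1/p]$ and maximal ideal $\bigcap_mp^m\mathcal O_w$.

On both $E'$ and $F'$, the valuation $u'$ is henselian of residue characteristic $0$. Its value groups are non-trivial by saturation. They are divisible, being quotients of divisible groups or of $\mathbb Z$-groups by non-zero convex subgroups.

Each $w$-integral element of $F'$ is congruent modulo each $p^m$ to an element of $E'$. By saturation of the pair, one element of $E'$ works for all $m$. Thus $E'u'=F'u'$.

Fact 1(a) gives $(E',u')\preceq(F',u')$, and (a) follows. Since $x-e\in\mathfrak m_{u'}^n$, the set $X(E')$ meets $e+\mathfrak m_{u'}^n$. As $(E,w)\preceq(E',w)$, the set $X(E)$ meets $e+p^m\mathcal O_w^n$ for every $m$. This gives (b). ∎

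**Corollary 3.2.** *If $K$ is perfect and $M$ is a metric ultrapower of $K$, then $K\preceq M$ as fields.*

*Proof.* Choose a section $E\supseteq K$. Both $K$ and $E$ are elementary in $F$, so $K\preceq E\cong M$. ∎

## 4. The continuous type determines the field type

**Proof of Theorem A(2).** Let the $K_i$ be models of $T_\chi$, and let $X$ be parameter-free. For any section $E$ we have $\pi(X(E))=X(M)$. By Lemma 3.1,
$$X(M)\subseteq\pi(X(F))\subseteq\overline{X(M)}.$$
Hence, for every tuple $a=(a_i)$,
$$\lim_{\mathcal U}D_X^{K_i}(a_i)=d\bigl(\pi a,\pi(X(F))\bigr)=D_X^M(\pi a).\tag{1}$$

Suppose that $a$ in $K$ and $b$ in $L$ have the same continuous type. Some isomorphism of metric ultrapowers sends $a$ to $b$. It is an isometric field isomorphism, so (1) gives $D_X(a)=D_X(b)$. Thus $D_X$ is a function on the compact metrisable space $S_n(T_\chi)$.

Let $q_i\to q$ in this space. Every non-principal ultraproduct of realisations of the $q_i$ realises $q$. By (1), $D_X(q_i)\to D_X(q)$. So $D_X$ is continuous, that is, definable.

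If $X$ is defined over a finitely generated subfield $A$, run the same argument for the models of $T_\chi$ containing the valued field $A$, and choose $E\supseteq A$. ∎

The predicate $D_X$ sees only the closure of $X$. The next lemma recovers $X$ itself.

**Lemma 4.1.** *Let $K$ be perfect and $a\in K^n$. Let $V$ be the common zero set of the polynomials over $\mathbb Z$ that vanish at $a$. For parameter-free $X$,*
$$a\in X(K)\iff D_{X\cap V}(a)=0.$$

*Proof.* The forward implication is clear. Suppose $D_{X\cap V}(a)=0$. In an ultrapower $F$ of $K$ there is $x\in(X\cap V)(F)$ with $\pi(x)=a$.

If $P(x)\ne0$ for an integer polynomial $P$, then $P(a)\neq0$, because $x\in V$. So $P(x)$ is a unit of $\mathcal O_u$. The subfield generated by $x$ therefore lies in $\mathcal O_u$, and it extends to a section $E$. Lemma 3.1(a) gives $x\in X(E)$, so $a\in X(M)$. By Corollary 3.2, $a\in X(K)$. ∎

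Since $\operatorname{qftp}(a)$ determines $V$, we conclude:

> $(\dagger)$ The type $\operatorname{qftp}(a)$ and the numbers $D_X(a)$ together determine $\operatorname{tp}_{\rm fld}(a)$.

With A(2), this proves the implication $\Rightarrow$ of A(1).

## 5. The converse, and quantifier elimination

**Lemma 5.1.** *Let $K,L$ be metric valued fields, with $K$ not algebraically closed. Let $\sigma:F\to G$ be a field isomorphism between classical ultrapowers of $K$ and $L$. Suppose that $0<|t|_*=|\sigma t|_*<1$ for some $t\in F$. Then $|\sigma x|_*=|x|_*$ for all $x\in F$. In particular, $\sigma$ induces an isomorphism of the metric ultrapowers.*

*Proof.* Let $\mathcal O'\subseteq F$ be the pullback of the ring $\mathcal O_w$ of $G$. The element $t$ lies in the maximal ideals of both $\mathcal O_w$ and $\mathcal O'$. It is a unit in every valuation ring properly containing either of them. So if the two rings are comparable, they are equal.

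Suppose they are incomparable. The ring they generate contains $\mathcal O_u$, and by Fact 2 its residue field is separably closed. Then $M$ is a residue field of a separably closed field, so it is separably closed. Being complete and non-trivially valued, $M$ is algebraically closed. Hence $\mathbf PK\equiv\mathbf PM$ is a model of ACMVF, a contradiction.

So $\sigma$ preserves $\mathcal O_w$. The conclusion follows from
$$|x|_*=\inf\{|t|_*^{m/n}:\ m\in\mathbb Z,\ n\ge1,\ x^n\in t^m\mathcal O_w\}.\qquad∎$$

**Proof of $\Leftarrow$ in Theorem A(1).** If $K$ is algebraically closed, so is $L$, and we apply [BY]. Assume otherwise.

By Keisler–Shelah there is a field isomorphism $\sigma:F\to G$ of ultrapowers with $\sigma a=b$. It suffices to find such an isomorphism together with an element $t$ as in Lemma 5.1. Let $A$ be the subfield generated by $a$.

*Case 1: $A$ is non-trivially valued.* Take $t\in A$ with $0<|t|<1$. Then $|\sigma t|=|t|$, since $\operatorname{qftp}(a)=\operatorname{qftp}(b)$. This case includes mixed characteristic.

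*Case 2: $K$ is discrete.* Compare $v$ with the pullback $v'$ of the valuation $v$ of $G$. Both value groups are $\mathbb Z$-groups. Neither valuation properly coarsens the other, since a proper coarsening has divisible value group.

If they were incomparable, then by Fact 2 a non-zero convex subgroup of $vF$ would be the value group of a separably closed field. It would then be divisible, which is impossible. So $\mathcal O_v=\mathcal O_{v'}$.

Thus $\sigma$ sends a uniformiser $t$ of $K$ to an element of least positive value. As $K$ and $L$ have the same kind, $|\sigma t|_*=|t|_*$.

*Case 3: $K$ is dense and $A$ is trivially valued.* We are in equal characteristic. Replacing $K$ and $L$ by metric ultrapowers changes neither the continuous types nor, by Corollary 3.2, the field types. So we may assume that both are tame with value group $\mathbb R_{>0}$, and choose $\sigma$ afterwards.

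*Claim. If a field formula $\varphi(x)$ over $A$ has a solution in $K$ with $0<|x|<1$, then it has one with $|x|=1/2$.*

Extend $A$ to a section $C\subseteq\mathcal O_K$ of the residue field. By Fact 1(b), $K$ is elementarily equivalent over $C$, as a valued field, to the Hahn field $C((\tau^{\mathbb R}))$. The automorphisms $\tau^\gamma\mapsto\tau^{r\gamma}$ $(r>0)$ fix $C$ and act transitively on the positive values.

So the Hahn field satisfies the following first-order statement: if $\varphi$ has a non-zero solution of positive value, then it has a solution of every positive value. Hence $K$ satisfies it too, which proves the claim. The same claim holds in $L$ over the subfield generated by $b$.

Define $v'$ as in Case 2. There is a non-zero $s\in\mathfrak m_v\cap\mathfrak m_{v'}$. To see this, take non-zero $x\in\mathfrak m_v$ and $y\in\mathfrak m_{v'}$. If neither works, then $s=(x^{-1}+y^{-1})^{-1}$ does.

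By Łoś's theorem and the claim, each formula in $\operatorname{tp}_{\rm fld}(s/a)$ has a solution in $K$ of absolute value $1/2$. By saturation, this type is realised by some $t\in F$ with $|t|_*=1/2$. Likewise, $\operatorname{tp}_{\rm fld}(\sigma s/b)$ is realised by some $t'\in G$ with $|t'|_*=1/2$.

Now $(F,a,t)\equiv(G,b,t')$ as fields with constants. A second application of Keisler–Shelah gives an isomorphism of ultrapowers sending $(a,t)$ to $(b,t')$. Lemma 5.1 applies to it. ∎

**Proof of Theorem A(3).** Coordinates equal to $\infty$ are recognised without quantifiers and may be dropped. By $(\dagger)$, a quantifier-free type in the expanded language determines both $\operatorname{qftp}$ and $\operatorname{tp}_{\rm fld}$. By A(1) and A(2), it determines the complete type. ∎

Lemma 5.1 does not use perfection, and it gives the following.

**Proposition 5.2.** *Let $K$ be an imperfect metric valued field, and let $t\in K$ with $0<|t|<1$. Expand $\mathbf PK$ by $t$ and by the predicates $D_X$ for $X$ field-definable over $t$. The theory of this expansion eliminates quantifiers.*

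*Proof.* A metric ultrapower of the expansion realises all types, and it interprets $D_X$ as the distance to $\pi(X(F))$. Let $a,b$ be tuples in it with the same quantifier-free type. Choose a lift $\tilde a$ of $a$.

For each $X$ in $\operatorname{tp}_{\rm fld}(\tilde a/t)$ we have $D_X(b)=D_X(a)=0$. By saturation, $b$ has a lift $\tilde b$ with the same field type over $t$ as $\tilde a$.

Some ultrapower of $F$ therefore has a field automorphism fixing $t$ and sending $\tilde a$ to $\tilde b$. It preserves every $X$, and by Lemma 5.1 it preserves $|\cdot|_*$. So it induces an automorphism of the corresponding expanded metric ultrapower that sends $a$ to $b$. ∎

I do not claim that this expansion is definitional. The metric ultrapower of $k((t))$ is $k^{\mathcal U}((t))$. So A(1) for imperfect fields would imply that $k\equiv k'$ gives $k((t))\equiv k'((t))$ in characteristic $p$, which I cannot prove.

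## 6. Proof of Theorem B

Let $K$ be dense, with classical and metric ultrapowers $F$ and $M$. Let $k=Fw$ be the residue field of $M$. Bars denote residues.

The valuation $v$ induces a henselian valuation $\bar v$ on $k$. Its value group consists of the infinitesimal elements of $vF$. By density and saturation, this group is non-zero, densely ordered and of infinite rational rank. In particular $k$ has infinite transcendence degree.

The field $M$ is henselian and defectless, with divisible value group. Hence:

> $(\ddagger)$ If $k$ is algebraically closed, then so is $M$, and therefore so is $K$.

**Lemma 6.1.** *If $k$ has characteristic $p$ and no Artin–Schreier extension, then $k$ is perfect.*

*Proof.* Let $\bar a\in k^\times$. For $e\in k^\times$, solve $z^p-z=\bar a/e^p$ and put $y=ez$. If $\bar v(e)$ is large, then $\bar v(y)=\bar v(\bar a)/p$, so
$$\bar v(\bar a-y^p)=(p-1)\bar v(e)+\bar v(\bar a)/p.\tag{2}$$
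Thus $\bar a$ lies in the $\bar v$-closure of $k^p$.

Suppose that $\bar a\notin k^p$, and represent it by $a=(a_i)\in F$. Then $\delta_i=\inf_{y\in K}|a_i-y^p|$ has ultralimit $1$. By density there is $b=(b_i)$ with $|b|_*=1$ and $|b_i|<\delta_i$ for almost all $i$. Then $v(a-y^p)<v(b)$ for all $y\in F$. Hence $\bar v(\bar a-y^p)<\bar v(\bar b)$ for all $y\in k$, contradicting (2). ∎

The residue field need not be interpretable in continuous logic. The next two lemmas serve as substitutes. Write $k_N$ for the residue field of a metric valued field $N$.

**Lemma 6.2.** *Let $\mathbf PN$ and $\mathbf PN'$ be $\aleph_1$-saturated. If $a\in\mathcal O_N^n$ and $b\in\mathcal O_{N'}^n$ have the same continuous type, then $\bar a$ and $\bar b$ have the same field type in $k_N$ and $k_{N'}$.*

*Proof.* For an integer polynomial $P$, we have $P(\bar a)=0$ exactly when $|P(a)|<1$. This depends only on $\operatorname{tp}(a)$. By saturation, the pairs $(\bar a,\bar b)$ with $\operatorname{tp}(a)=\operatorname{tp}(b)$ therefore form a back-and-forth system. ∎

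**Lemma 6.3.** *Let $Q\in\mathcal O_M[Z]$ have unit leading coefficient. The number*
$$\inf_{z\in\mathbf PM}\frac{|Q(z)|}{\max(1,|z|)^{\deg Q}}$$
*equals $0$ if $\bar Q$ has a simple root in $k$, and equals $1$ if $\bar Q$ has no root in $k$.*

*Proof.* The first assertion is Hensel's lemma. In the second case the quotient equals $1$ for every $z$. ∎

In Theorem B, the implications (1)$\Rightarrow$(2) and (1)$\Rightarrow$(3) are in [BY]. The implication (3)$\Rightarrow$(4) holds for every theory.

**(2)$\Rightarrow$(1).** We adapt an argument of Macintyre, McKenna and van den Dries [MMD]. If $\bar a$ is algebraically independent over the prime field, then $|P(a)|$ is the largest absolute value of a coefficient of $P$. By (2) and Lemma 6.2, all algebraically independent $n$-tuples in $k$ have the same field type.

In characteristic $p$, a transcendental $x$ then has the type of $x^p$, so it is a $p$-th power. Every element is a sum of two transcendentals, so $k$ is perfect.

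Suppose that $\alpha$ has degree $n>1$ over $k$, with conjugates $\alpha_1,\dots,\alpha_n$. Choose $c_0,\dots,c_{n-1}\in k$ algebraically independent over the coefficients of its minimal polynomial. The elements $\beta_l=\sum_jc_j\alpha_l^j$ are algebraically independent, since the Vandermonde matrix is invertible. They are also conjugate over $k$.

So $\prod_l(Z-\beta_l)$ is irreducible over $k$, and its non-leading coefficients are algebraically independent. The non-leading coefficients of $\prod_j(Z-c_j)$ are also algebraically independent, and this polynomial splits. This is a contradiction. Hence $k$ is algebraically closed, and $(\ddagger)$ applies.

**(4)$\Rightarrow$(1).** Suppose that $K$ is not algebraically closed. By Lemma 6.1 and $(\ddagger)$, the field $k$ is not separably closed. We produce the tree property, using the Prestel–Ziegler description [PZ] of the henselian topology.

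Choose a monic $f\in\mathcal O_M[Z]$ such that $\bar f$ is separable and irreducible of degree greater than $1$. Choose $c\in k$ with $\bar f'(c)\ne0$, and $e\in\mathcal O_M$ with $\bar e=\bar f(c)$. There is $\gamma>0$ in $\bar vk$ such that the polynomial $\bar f(Z)-s\bar e$ has

- a simple root in $k$ whenever $\bar v(s-1)\ge\gamma$, by Hensel's lemma;
- no root in $k$ whenever $\bar v(s)\ge\gamma$, by Krasner's lemma.

Consider the following formula, with $e$ and the coefficients of $f$ as parameters:
$$\rho(x;y,z)=\inf_Z\|(x-y+z)f(Z)-ze\|.$$
Let $y,z\in\mathcal O_M$ with $\bar z\ne0$. For $x\in\mathcal O_M$, apply Lemma 6.3 with $s=\bar z/(\bar x-\bar y+\bar z)$. This gives
$$\rho(x;y,z)=\begin{cases}0&\text{if }\bar v(\bar x-\bar y)\ge\bar v(\bar z)+\gamma,\\1&\text{if }\bar v(\bar x-\bar y)\le\bar v(\bar z)-\gamma.\end{cases}$$
If $|x|>1$, the polynomial divided by $x$ reduces to $\bar f$, so $\rho=1$. The same holds at $x=\infty$.

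Choose $\epsilon\in k$ of value $\gamma$, and $c_0,c_1,\ldots\in k$ with distinct values in $[0,\gamma]$. For $\eta\in\omega^{<\omega}$ of length $n$, choose $y_\eta,z_\eta\in\mathcal O_M$ with
$$\bar z_\eta=\epsilon^{3n},\qquad\bar y_\emptyset=0,\qquad\bar y_{\eta i}=\bar y_\eta+\epsilon^{3n+1}c_i.$$

If $\nu$ extends $\eta$, then $\bar v(\bar y_\nu-\bar y_\eta)\ge(3n+1)\gamma$, so $\rho(y_\nu;y_\eta,z_\eta)=0$. Thus the conditions $\rho=0$ along any branch are consistent.

If $i\ne j$, then $\bar v(\bar y_{\eta i}-\bar y_{\eta j})\le(3n+2)\gamma=\bar v(\bar z_{\eta i})-\gamma$. Hence, for every $x\in\mathbf PM$,
$$\max\bigl(\rho(x;y_{\eta i},z_{\eta i}),\ \rho(x;y_{\eta j},z_{\eta j})\bigr)=1.$$
This is the tree property, so the theory is not simple. ∎

## 7. Proof of Theorem C

We use two standard facts about theories in a countable language, classical or continuous.

- A theory is NIP if and only if $\operatorname{tp}(a_i,b)$ is eventually constant for every indiscernible sequence $(a_i)_{i<\omega_1}$ of finite tuples and every finite tuple $b$. This restates the convergence of formulas along indiscernible sequences, because a convergent $\omega_1$-sequence of reals is eventually constant.
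- For any sufficiently long sequence there is an indiscernible sequence, of any prescribed infinite length, whose finite increasing subtuples all have types of increasing subtuples of the original. This is the Erdős–Rado extraction lemma; see [BY2].

**Suppose that the pure field $K$ is NIP.** In characteristic $p$, Fact 3 and the computation (2), carried out in $K$, show that $K^p$ is dense in $K$. It is also closed. So $K$ is perfect, and Theorem A applies.

Let $(a_i)_{i<\omega_1}$ be indiscernible in a model $\mathbf PN$ of $\operatorname{Th}(\mathbf PK)$, and let $b$ be a tuple in it. Drop the coordinates equal to $\infty$. By A(1), $N\equiv K$ as fields, and the sequence is indiscernible in the pure field $N$. So $\operatorname{tp}_{\rm fld}(a_i,b)$ is eventually constant.

By quantifier elimination for ACMVF, the sequence is also indiscernible in the completed algebraic closure of $N$. That structure is stable, so $\operatorname{qftp}(a_i,b)$ is eventually constant. By A(1), so is $\operatorname{tp}(a_i,b)$. Hence $\operatorname{Th}(\mathbf PK)$ is NIP.

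**Conversely, suppose that $T=\operatorname{Th}(\mathbf PK)$ is NIP.** Keep the notation $M,k$ of Section 6.

*Step 1: $K$ is perfect, and all $\aleph_1$-saturated models of $T$ are tame.*

Suppose $\operatorname{char}k=p$. Let $x,y\in\mathcal O_M$ with $\bar y\ne0$. By Lemma 6.3, the formula $\inf_Z\|y(Z^p-Z)-x\|$ has value $0$ if $k\models\exists z\ \bar x=\bar y(z^p-z)$, and value $1$ otherwise. Since $T$ is NIP, Fact 3(a) shows that $k$ has no Artin–Schreier extension. By Lemma 6.1, $k$ is perfect.

By Lemma 6.2, every $\aleph_1$-saturated model of $T$ has perfect residue field. Such a model is also spherically complete with value group $\mathbb R_{>0}$. So it is tame, and in particular perfect. Perfection is expressed in $T$, so $K$ is perfect.

*Step 2: let $N$ be an $\aleph_1$-saturated model, and let $\Sigma$ be a set of field formulas over $k_N$, in any number of variables, that is finitely satisfiable in $k_N$. Then $\Sigma$ is realised in $k_{N'}$ for some $\aleph_1$-saturated elementary extension $N'$ of $N$.*

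Let $N'$ be the metric ultrapower of $N$ by any $\mathcal U$. The classical ultrapower $(N^{\mathcal U},v)$ is tame with divisible value group. So the induced valuation $\bar v$ on $k_{N'}$ is tame, with non-trivial divisible value group. Its residue field is $k_N^{\mathcal U}$.

By Lemma 6.2, $k_N\preceq k_{N'}$. Replacing $N$ by such an ultrapower, we may therefore assume that $k_N$ itself carries a tame valuation $\mu$ with non-trivial divisible value group.

Now choose $\mathcal U$ so that $k_N^{\mathcal U}$ realises $\Sigma$, and form $N'$ and $\bar v$ as above. By Lemma 2.1, $(k_{N'},\bar v)$ has a section $C\supseteq k_N$. Then $C\cong k_N^{\mathcal U}$ over $k_N$.

The composite of $\bar v$ with $\mu^{\mathcal U}$ is a tame valuation on $k_{N'}$ with divisible value group. Its restriction to $C$ is a copy of $\mu^{\mathcal U}$, and has the same residue field. Fact 1(a) gives $C\preceq k_{N'}$. So $k_{N'}$ realises $\Sigma$.

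*Step 3: $k$ is NIP.*

Suppose that $\varphi(x,y)$ has the independence property in $k$. By Step 2, $\aleph_1$-saturated models of $T$ contain arbitrarily long sequences of integral tuples such that $\varphi$ shatters every finite subfamily of their residues. By extraction and Lemma 6.2, some $\aleph_1$-saturated model contains an indiscernible sequence $(a_i)_{i<\omega_1}$ with the same property.

By Step 2 again, an $\aleph_1$-saturated elementary extension contains an integral tuple $b$ such that $\varphi(\bar a_i,\bar b)$ holds exactly for even $i$. By Lemma 6.2, $\operatorname{tp}(a_i,b)\ne\operatorname{tp}(a_{i+1},b)$ for all $i$. This contradicts NIP.

*Step 4.* The field $M$ is tame, with divisible value group and infinite NIP residue field. By Fact 4 it is NIP as a field. Since $K$ is perfect, Corollary 3.2 gives $K\equiv M$ as fields. So $K$ is NIP. ∎

## 8. A question on definable sets

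Ben Yaacov [BY, §2] showed that, in a model $K$ of ACMVF, projective varieties are definable sets. So is $\overline{\bigcup_\alpha V_\alpha}$, whenever the $V_\alpha$ are projective varieties whose union is approximated in the Hausdorff metric by finite subunions. He asked whether there are any other definable sets.

A set of this form that contains no curve is compact. The following analogue of Wermer's example [We] therefore shows that there are others.

**Proposition 8.1.** *If $K\models{\rm ACMVF}$, then some non-compact definable subset of $\mathbb P^2(K)$ contains no algebraic curve.*

*Proof.* Normalise forms and points so that their largest coefficient has absolute value $1$. The metric is $d(x,y)=\max|x_iy_j-x_jy_i|$. For a form $f$ of degree $e$,
$$d(x,V(f))^e\le|f(x)|.\tag{3}$$
To see this, restrict $f$ to a line through $x$ on whose reduction $\bar f$ does not vanish identically. The restriction is a product of $e$ normalised linear forms. The absolute value of each at $x$ is the distance from $x$ to its zero.

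By (3), $V(f)$ depends continuously on $f$ in the Hausdorff metric, for fixed degree.

If $f$ is irreducible, there is $\delta(f)>0$ such that every curve of smaller degree has a point at distance greater than $\delta(f)$ from $V(f)$. Otherwise, by (3), a metric ultrapower would contain a curve of smaller degree inside $V(f)$. This is impossible, because $f$ remains irreducible there.

Irreducible ternary forms of a given degree form a non-empty Zariski open set, so they are dense. Start with an irreducible quadratic form $f_1$. Choose $f_{m+1}$ irreducible of degree $2^{m+1}$, and so close to $f_m^2$ that the Hausdorff distance between $V(f_{m+1})$ and $V(f_m)$ is at most
$$\min\bigl(2^{-m},\delta(f_1),\dots,\delta(f_m)\bigr).$$

The curves $V(f_m)$ converge to a closed set $X$. Their distance predicates converge uniformly, so $X$ is definable. By the ultrametric inequality, $X$ lies within $\delta(f_m)$ of $V(f_m)$ for every $m$. Hence $X$ contains no curve.

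Finally, $X$ is at Hausdorff distance at most $1/2$ from $V(f_1)$, which has infinitely many points at mutual distance $1$. So $X$ is not compact. ∎
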